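# Smooth the widest crossing: a short proof that the bracelets basis is positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Thurston proved that the bracelets basis of the $q=1$ skein algebra of a marked surface has nonnegative structure constants, and that every diagram has a sign-coherent expansion in this basis. We give a short proof of both statements for all marked surfaces. We make the curves geodesic, smooth a self-crossing of largest angle (or any crossing, if there are no self-crossings), and induct on length. A minus sign could only come from a geodesic triangle, and its exterior angle would be a wider crossing.

## 1. Introduction

### Definitions

Let $S$ be a compact connected oriented surface, possibly with boundary. Let $M\subset S$ be a finite set of *marked points*, possibly empty, and put $\Sigma=S\setminus M$. Interior marked points are *punctures*.

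A *multicurve* is a map $C\colon X\to S$ from a compact unoriented 1-manifold, with $C^{-1}(M)=\partial X$. Its components are *loops* and *arcs*. Homotopies are taken through such maps. A *diagram* is an immersed multicurve whose interior misses $\partial S$ and whose multiple points in $\Sigma$ are finitely many transverse double points, called *crossings*.

A loop is *trivial* if it is null-homotopic in $\Sigma$. It is *peripheral* if it is nontrivial and homotopic into a small disc around a puncture. An arc is *trivial* if it is homotopic into a small neighbourhood of a marked point. All other loops and arcs are *essential*.

Following [T], the skein algebra $\mathrm{Sk}(\Sigma)$ is generated as an abelian group by the ambient isotopy classes $\langle D\rangle$ of diagrams, with these relations:

- **(C)** $\langle D\rangle=\langle D'\rangle+\langle D''\rangle$, where $D',D''$ are the two smoothings of a crossing.
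- **(U)** A circle bounding an empty disc may be replaced by the factor $-2$.
- **(P)** A nontrivial circle bounding an otherwise empty once-punctured disc may be replaced by the factor $2$.
- **(M)** A diagram containing an arc that bounds an empty monogon is $0$.

The product is superposition. The word "nontrivial" in (P) matters only on the once-punctured sphere, where (U) and (P) would otherwise conflict.

A diagram is *reduced* if it has no crossings and all its components are essential. For a nontrivial simple loop $L$ and $k\ge1$, the *bracelet* $\mathrm{Brac}^k(L)$ is the closure of the flat braid $\sigma_1\cdots\sigma_{k-1}$ in an annulus around $L$. It runs $k$ times around $L$. In each reduced diagram, replace every maximal family of $k$ parallel copies of a loop $L$ by $\mathrm{Brac}^k(L)$. The classes of the resulting diagrams form the *bracelets basis* $\mathcal B$. Let $\mathcal P$ be the set of nonnegative integer combinations of elements of $\mathcal B$.

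A *null subloop* of a multicurve is a closed, null-homotopic path in $\Sigma$ obtained by restricting to a parameter interval of positive length. On a circle, the interval may be at most one full turn. A multicurve is *clean* if it has no null subloop. A crossing of a diagram is *nugatory* if its two preimages are the ends of a null subloop. Thus a diagram is clean exactly when it has no nugatory crossings and no trivial loops.

> **Theorem.**
>
> **(a)** $\mathcal B$ is a basis of $\mathrm{Sk}(\Sigma)$, invariant under the mapping class group.
>
> **(b)** If a diagram $D$ has $\nu$ nugatory crossings and $\tau$ trivial loops, then $(-1)^{\nu+\tau}\langle D\rangle\in\mathcal P$. This element is nonzero unless $D$ has a trivial arc.
>
> **(c)** The product of any two elements of $\mathcal B$ lies in $\mathcal P$.

Parts (a) and (c) are Theorem 1 of [T]. Part (b) is Theorem 2 of [T], with the sign made explicit.

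### Previous work

Positivity goes back to Fock and Goncharov [FoG, §12], in the setting of surfaces with an ideal triangulation. Bracelets were studied by Musiker, Schiffler and Williams [MSW]. The case of the torus follows from the formula of Frohman and Gelca [FrG].

Thurston's proof [T] is the only one I know of that covers all marked surfaces and all diagrams. It works with diagrams in minimal position, and it uses:

- the Hass–Scott curve-shortening theorem [HS2], extended to arcs;
- the Hass–Scott results on singular monogons and bigons, and on powers of simple loops [HS1];
- the realization of minimal diagrams as shortest geodesics of some metric [N].

It then finds a "maximal bracelet chain", puts that chain in minimal position by third Reidemeister moves, and analyses the possible holonomies case by case.

Later work proves stronger quantum statements for restricted classes of surfaces, with heavier tools. Bousseau [Bo] treats the four-punctured sphere and the once-punctured torus. Mandel and Qin [MQ] identify bracelets with theta functions of scattering diagrams. This gives quantum positivity for unpunctured surfaces with boundary, and classical positivity for triangulable surfaces. Queffelec [Q] treats a different basis, the bands basis, by categorification.

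### What is new

The theorem is Thurston's, and so is the plan of smoothing one crossing at a time without creating a null subloop. The new ingredient is Lemma 3, which finds such a crossing from the angle sum of a single triangle. Combined with a parity count (Lemma 1) and induction on length, it replaces all the tools from [T] listed above. Minimal position is never used. The only outside inputs are textbook surface topology and the basic facts about geodesics stated in §4. Nothing is claimed for general $q$.

The devices used here have precedents in work on the Goldman–Turaev Lie bialgebra. Zigzag lifts of smoothed geodesics appear in Chas–Gadgil [CG]. Chas and Kabiraj [CK] combine an extremal intersection angle with the exterior angle theorem to rule out cancellation in the Goldman bracket. The bookkeeping in Lemma 1 is like that behind Turaev's cobracket [Tu].

## 2. Skein formalities

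This section is standard [K, P, T] and does not involve positivity. We include it so that nothing is quoted from [T].

**Moves.** By general position, homotopic diagrams are related by isotopy, the flat Reidemeister moves RI, RII, RIII, and a move RIIb. The last move swaps two adjacent ends at a marked point, creating or removing one crossing. Apply (C) to each move.

- RI multiplies $\langle D\rangle$ by $1-2=-1$.
- RII preserves $\langle D\rangle$, because the three unwanted smoothings give one diagram with total coefficient $1+1-2=0$.
- RIII preserves $\langle D\rangle$. After smoothing one crossing on each side, the terms match by isotopy and RII.
- RIIb preserves $\langle D\rangle$, because the unwanted smoothing vanishes by (M).

**Product.** It follows that a superposition does not depend on the relative position of the two diagrams. It respects the relations, because the second diagram can be moved off the disc in which a relation is applied. The one exception is a circle as in (P) that crosses $k\ge1$ ends at its puncture. In that case, smooth one of the $k$ crossings. In each of the two terms one end winds once around the puncture, and $k-1$ moves RIIb and an isotopy unwind it. So the circle again contributes the factor $2$.

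**Reduced diagrams form a basis.** For a crossingless diagram $E$, put $\Phi(E)=0$ if $E$ has a trivial arc. Otherwise put $\Phi(E)=(-2)^a2^bE_0$, where $E_0$ is obtained by deleting the $a$ trivial and $b$ peripheral loops of $E$. For any diagram $D$, let $\Phi(D)$ be the sum of $\Phi(E)$ over all complete smoothings $E$ of $D$.

The map $\Phi$ takes values in the free abelian group on reduced diagrams. It respects the four relations and fixes reduced diagrams, so these are linearly independent in $\mathrm{Sk}(\Sigma)$. They also span: apply (C) at every crossing, and then apply (U), (P), (M), innermost component first.

**Bracelets.** Define polynomials $T_k$ by $T_k(z+z^{-1})=z^k+z^{-k}$. Then
$$T_0=2,\qquad T_k(2)=2,\qquad T_kT_l=T_{k+l}+T_{|k-l|}.\tag{1}$$
For $k\geq2$, smooth the crossing $\sigma_1$ of $\mathrm{Brac}^k(L)$. One term is $L\sqcup\mathrm{Brac}^{k-1}(L)$. The other is a trivial circle if $k=2$, and is $\mathrm{Brac}^{k-2}(L)$ with a kink if $k>2$. By induction,
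$$\langle \mathrm{Brac}^k(L)\rangle=T_k(\langle L\rangle).\tag{2}$$

**Proof of (a).** For $k\ge1$ the polynomial $T_k$ is monic of degree $k$. So $\mathcal B$ is unitriangular with respect to the reduced diagrams, ordered by number of components, and is therefore a basis. Its construction commutes with diffeomorphisms of $(S,M)$. ∎

## 3. The sign of a diagram

Let $\nu(D)$ be the number of nugatory crossings of $D$.

**Lemma 1.** *The element $[D]:=(-1)^{\nu(D)}\langle D\rangle$ depends only on the homotopy class of $D$.*

*Proof.* A trivial arc can be homotoped to a small empty monogon. So if $D$ has a trivial arc, then $\langle D\rangle=0$ throughout its homotopy class. Assume that $D$ has none.

While a crossing persists, the subloops it cuts off change by homotopies, so it stays nugatory or stays non-nugatory. In particular, RIII preserves $\nu$. It remains to consider new crossings.

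- RI creates one nugatory crossing, and it changes the sign of $\langle D\rangle$.
- RII creates two crossings from one tangency. The subloops they cut off, if any, are homotopic to those cut off by the tangency. So both crossings are nugatory or neither is.
- RIIb creates one crossing. If it were nugatory, the two ends involved would belong to one arc, and that arc would be trivial.

In every case $[D]$ is unchanged. ∎

We may therefore define $[C]$ for any multicurve $C$, using any diagram homotopic to it. Nugatory crossings are self-crossings, so $[C]$ is the product of the values of the components of $C$.

Bracelets are clean, because their closed subpaths are nonzero powers of $L$ and $\pi_1\Sigma$ is torsion-free. By (2), a loop running $k$ times around $L$ therefore has value $T_k(\langle L\rangle)$. Together with (U), (P), (M) and (1), this gives
$$[\text{trivial arc}]=0,\qquad[\text{trivial loop}]=-2,\qquad[\text{peripheral loop}]=2.\tag{3}$$

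**Lemma 2.** *Let $E$ be a reduced diagram. Suppose each component of $C$ is homotopic to an arc of $E$ or to a positive power of a loop of $E$. Then $[C]\in\mathcal P\setminus\{0\}$.*

*Proof.* We may assume that no two components of $E$ are isotopic. Then $[C]$ is a monomial in the arcs of $E$ times, for each loop $L$ of $E$, a product of factors $T_k(\langle L\rangle)$. By (1), each such product is a nonzero, nonnegative integer combination of $1,T_1(\langle L\rangle),T_2(\langle L\rangle),\dots$. Multiplying out gives a nonempty sum of elements of $\mathcal B$. ∎

## 4. Geodesics

Suppose there are $p$ punctures and $m$ marked points on the boundary. If $2\chi(S)-2p-m<0$, give $\Sigma$ a complete finite-area hyperbolic metric with geodesic boundary, in which punctures are cusps and boundary marked points are ideal vertices. If $\Sigma$ is the unmarked torus, give it a flat metric.

The remaining surfaces are the sphere with $p\le2$, the disc with $2p+m\le2$, and the unmarked annulus. We call these *elementary* and exclude them in this section.

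To measure arcs, fix small horoball neighbourhoods of the marked points with disjoint closures. For a piecewise geodesic arc, cut off both ends at depth $r$ in these neighbourhoods, take the remaining length, and subtract $2r$. The result is independent of $r$ for large $r$, and we call it the *length* of the arc. Write $\ell(C)$ for the total length of a piecewise geodesic multicurve $C$.

We use three standard facts. See [Bu, Ch. 1] for closed geodesics, and [FT] for the metrics and for lengths of arcs.

- **(G1)** The universal cover of $\Sigma$ is a convex subset of the hyperbolic or Euclidean plane.
- **(G2)** A loop or arc is essential if and only if it is homotopic to a geodesic. If it is essential and piecewise geodesic with a corner, then that geodesic is strictly shorter.
- **(G3)** Geodesic loops and arcs have positive length, and their lengths take only finitely many values below any bound.

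For arcs, (G2) and (G3) hold for the following reasons. A lift of an essential arc joins the centres of two disjoint horoballs. The geodesic between the centres contains the unique shortest path between the horoballs, at every depth. Finally, the lifted horoballs form a locally finite family, and their boundaries have compact image in $\Sigma$.

A *geodesic multicurve* $C\colon X\to S$ is one whose components are unit-speed geodesics. We allow components to coincide, to be multiply covered, or to lie in $\partial S$. By (G1), every geodesic multicurve is clean.

A *crossing* of $C$ is a pair $\{s,t\}$ of interior points of $X$ with $C(s)=C(t)$ and linearly independent velocities. Other strands through the same point are ignored. If $s$ and $t$ lie on the same component, we call the pair a *self-crossing*. Its *angle* is the angle $\theta\in(0,\pi)$ between the two velocities, which does not depend on the orientation of that component.

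To smooth a crossing, orient $X$ and cut it at $s$ and $t$. This leaves four loose ends $s^-,s^+,t^-,t^+$, where $-$ marks the incoming side and $+$ the outgoing side. Rejoin them as
$$(s^-t^+)(t^-s^+)\qquad\text{or}\qquad(s^-t^-)(s^+t^+).$$
Each of these two *smoothings* is a piecewise geodesic multicurve of length $\ell(C)$ with exactly two corners.

The next lemma is the heart of the proof.

**Lemma 3 (angle doubling).** *Let $\{s,t\}$ be a crossing of a geodesic multicurve $C$, and suppose one of its smoothings is not clean. Then $\{s,t\}$ is a self-crossing, and $C$ has a self-crossing of at least twice its angle.*

*Proof.* Lift a null subloop of the smoothing to a closed path in the plane, based at a point $R$. Between leaving $R$ and returning, the path passes through at most two corners and is otherwise geodesic. A geodesic segment does not close up, and two segments leaving a corner along different lines do not meet again. So the path passes through both corners, at points $P$ and $Q$ in this order. It is therefore a triangle $RPQ$, which is nondegenerate because the two lines at $P$ are different.

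The side $PQ$ lifts a piece of $C$ running from one loose end to another. Orient the component of $C$ containing this piece in the direction from $P$ to $Q$. Name $s$ and $t$ so that the piece starts at $s^+$.

*Case 1: $s$ and $t$ lie on different components.* Then $PQ$ runs from $s^+$ to $s^-$. Orient the other component so that the smoothing is $(t^-s^+)(s^-t^+)$, and let $u,v$ be the velocities at $s,t$. Seen in $\Sigma$, the path turns from direction $v$ to direction $u$ at $P$, and from $u$ to $v$ at $Q$. Since $\Sigma$ is oriented, one of these is a left turn and the other is a right turn. But a triangle turns the same way at every vertex. So this case cannot occur.

*Case 2: $s$ and $t$ lie on the same component.* Let $u,v$ be the velocities at $s,t$, and let $\theta=\angle(u,v)$. Now $PQ$ runs from $s^+$ to $t^-$. These two ends are not joined to each other, since that would make the piece a component with only one corner. So $s^+$ is joined to $t^+$ at $P$, and $t^-$ is joined to $s^-$ at $Q$.

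Thus the orientation of $C$ points away from $P$ along both sides at $P$, and towards $Q$ along both sides at $Q$. It directs the three sides as
$$P\to Q,\qquad P\to R,\qquad R\to Q.$$
The interior angle at $P$ is $\angle(u,v)=\theta$, and the interior angle at $Q$ is $\angle(-v,-u)=\theta$.

The sides $P\to R$ and $R\to Q$ lift pieces of the same component of $C$, and they meet transversally at $R$. So they define a self-crossing of $C$. Its angle is the angle between these two directed sides, which is the exterior angle of the triangle at $R$. The angle sum of the triangle is at most $\pi$, so this exterior angle is at least $2\theta$. ∎

Angles are less than $\pi$, so they cannot be doubled indefinitely. This gives the following.

**Corollary 4.** *If a geodesic multicurve has a crossing, then it has a crossing whose two smoothings are both clean.* ∎

A geodesic multicurve need not be in general position, so we check that relation (C) still applies to it.

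**Lemma 5.** *If the two smoothings $C',C''$ of a geodesic multicurve $C$ at a crossing $\{s,t\}$ are clean, then $[C]=[C']+[C'']$.*

*Proof.* Near $M$, the multicurve $C$ consists of finitely many rays, any two of which are disjoint or equal. Separate equal rays slightly and perturb the rest of $C$. This gives diagrams $D_n$ that converge to $C$ in $C^1$ on compact sets, and whose crossing parameters all lie in one compact subset of the interior of $X$.

By transversality, for large $n$ the diagram $D_n$ has a crossing $\{s_n,t_n\}$ converging to $\{s,t\}$. Let $D_n',D_n''$ be its smoothings there, with the corners not yet rounded. They converge piecewise in $C^1$ to $C',C''$.

We claim that $D_n,D_n',D_n''$ are clean for large $n$. If not, pass to a subsequence of null subloops whose parameter intervals converge. The limit interval is not a point. Indeed, near any parameter value, even a corner, some local coordinate on $\Sigma$ increases along the limit curve with derivative bounded away from zero. The same then holds along the approximating curves on a fixed neighbourhood, so they are injective there.

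The limit is therefore a closed subpath of $C$, $C'$ or $C''$. It is null-homotopic, being a uniform limit of null-homotopic loops. This contradicts cleanness and proves the claim.

Fix a large $n$, and round the corners inside a small disc that meets no other strand. We obtain three clean diagrams that are homotopic to $C,C',C''$ and are related by (C). On clean diagrams, $[\,\cdot\,]=\langle\,\cdot\,\rangle$. ∎

## 5. Proof of positivity

**Proposition 6.** *If all components of a multicurve $C$ are essential, then $[C]\in\mathcal P\setminus\{0\}$.*

*Proof.* Among the elementary surfaces, only three carry essential curves. On the twice-punctured sphere and on the disc with two boundary marked points, every essential curve is homotopic to the simple arc joining the two marked points. On the annulus, every essential curve is homotopic to a power of the core. So Lemma 2 settles the elementary surfaces.

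On any other surface, we may take $C$ geodesic by (G2). By (G3), the lengths of geodesic multicurves take only finitely many values below any bound. So we may induct on $\ell(C)$.

Suppose first that $C$ has no crossing. Then any two lifts of its components are equal or disjoint lines. So the images of the components are simple geodesics, any two of which are equal or disjoint. Pushed off $\partial S$, the distinct images form a reduced diagram, and Lemma 2 applies.

Otherwise, Corollary 4 and Lemma 5 give
$$[C]=[C']+[C''],$$
where $C'$ and $C''$ are clean and so have no trivial loops. If $C'$ has a trivial arc, then $[C']=0$. If it has none, delete its peripheral loops, each of which contributes a factor $2$ by (3), and replace the remaining components by geodesics. Every component with a corner has been deleted or strictly shortened, so the result has length less than $\ell(C')=\ell(C)$. By induction, $[C']\in\mathcal P\setminus\{0\}$. The same argument applies to $C''$. Hence $[C]\in\mathcal P$.

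To see that $[C]\ne0$, it suffices to check that at most one smoothing contains a trivial arc. A lift of a trivial arc has both ends at the same ideal point $R$. As in Lemma 3, it must then pass through both corners and form a triangle $RPQ$, and Case 1 is impossible. So the crossing is a self-crossing, and only one of its smoothings puts both corners on the same component. ∎

**Proof of (b).** If $D$ has a trivial arc, then $\langle D\rangle=0$. Otherwise, let $b$ be the number of peripheral loops of $D$, and let $C$ be the union of its essential components. By Lemma 1 and (3),
$$(-1)^{\nu+\tau}\langle D\rangle=(-1)^\tau[D]=2^{\tau+b}[C].$$
This lies in $\mathcal P\setminus\{0\}$ by Proposition 6. ∎

**Proof of (c).** A superposition of two elements of $\mathcal B$ is a diagram whose components are simple arcs and bracelets. Each component is clean, so $\nu=\tau=0$, and (b) applies. ∎

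**Example.** The choice of crossing matters. Let $a,b$ be two boundary loops of a pair of pants, oriented so that $ab$ is a figure eight. The geodesic $a^2b$ has two self-crossings, and smoothing them gives
$$[a^2b]=[a][ab]-[b]\qquad\text{and}\qquad[a^2b]=[a^2][b]+[a^2b^{-1}].$$
By Lemma 3, the angle at the second crossing is at least twice the angle at the first, in every hyperbolic metric.
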